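\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\LWL}{\mathrm{LWL}}
\newcommand{\dL}{d_L^{(t)}}
\newcommand{\bg}{{\bar\gamma}}
\newcommand{\br}{{\bar\rho}}
\newcommand{\bl}{{\bar\lambda}}
\numberwithin{equation}{section}

\title[A short proof for weighted distances in PA models]{A short proof for weighted distances in scale-free preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
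We consider preferential attachment graphs with infinite variance degrees and i.i.d.\ non-negative edge weights. Jorritsma and Komj\'athy showed that the weighted distance between two uniform vertices either converges to the sum of two explosion times, or grows like an explicit function of the graph size, with tight fluctuations under a mild condition. We give a short proof of this theorem for all three of their models. The upper bound is a waiting-time argument that joins both vertices to the oldest vertex. The lower bound rests on a product formula that bounds the probability of a path in terms of its total descent. The only facts about the models that we quote are that they converge locally and that the limit is infinite with positive probability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
How long does a message take to travel between two users of a large network? First passage percolation \cite{HW} turns this into a question about a random metric: each edge receives an independent transmission time, and the message follows the quickest route. For social and technological networks one wants the underlying graph to have power-law degrees. Preferential attachment \cite{BA} is the standard mechanism by which a growing graph acquires them.

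The answer depends strongly on the power-law exponent $\tau$. On the configuration model with finite variance degrees, passage times are logarithmic in the size of the graph \cite{BHH}. For $\tau\in(2,3)$ they may stay bounded \cite{BHK}, and otherwise they grow at most doubly logarithmically \cite{AK}. The dividing line is the explosion criterion for heavy-tailed branching processes \cite{ADGO}, which also governs several spatial models \cite{KL}.

For preferential attachment with $\tau\in(2,3)$, the graph distance was bounded from above by Dommers, van der Hofstad and Hooghiemstra \cite{DHH}, and from below by Dereich, M\"onch and M\"orters \cite{DMM}. Jorritsma and Komj\'athy \cite{JK} determined the weighted distance for every weight distribution. In \cite{JK2} they followed it in time for the affine models. We know of no other proofs of their result. In both papers the upper bound finds a vertex of large degree, climbs greedily through layers of increasing degree, and crosses a dense inner core. The lower bound builds on the truncated path counting of \cite{DMM}.

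\subsection{Our contribution}
We reprove the main theorem of \cite{JK} with far fewer ingredients. Let $L$ be a non-negative random variable with distribution function $F_L$, and put $F_L^{(-1)}(y):=\inf\{x:F_L(x)\ge y\}$.

\begin{definition}[Explosion characteristic]
Let $I(L):=\sum_{k\ge1}F_L^{(-1)}(\exp(-\e^k))$. The law of $L$ is explosive if $I(L)<\infty$, and conservative otherwise.
\end{definition}

\begin{mdframed}
\begin{theorem}[Meta theorem \cite{JK}]\label{thm:meta}
Take two uniform vertices of a preferential attachment graph of size $t$ with $\tau\in(2,3)$, conditioned to lie in the same component. For explosive $L$, their weighted distance has an almost surely finite limit in distribution. For conservative $L$, it equals $2Q_t+o_\prob(Q_t)$, where
\[
K_t^\ast:=\Big\lfloor \frac{2\log\log t}{|\log(\tau-2)|}\Big\rfloor,\qquad
Q_t:=\sum_{k=1}^{K_t^\ast}F_L^{(-1)}\Big(\exp\big(-(\tau-2)^{-k/2}\big)\Big).
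\]
In the affine models the error is tight if $L$ satisfies \eqref{eq:tight} below.
\end{theorem}
\end{mdframed}
\medskip

\noindent Precise statements are in Section \ref{sec:results}. Four observations shorten the proof.
\begin{enumerate}[label=(\roman*),leftmargin=2\parindent]
\item The climb can start from any large \emph{set} of vertices, in particular from the lightest path to graph distance $N$. So we never look for a vertex of large degree, and the explosion time appears directly.
\item We do not count the connections between two layers, but \emph{wait} for the first light one. One application of Markov's inequality to the total waiting time controls the whole climb.
\item With layers defined by age, the climb continues up to vertex $1$. No inner core is needed, and a single supermartingale supplies all information about degrees.
\item The standard bound on the probability of a path telescopes. What remains depends on the total descent of the path on a logarithmic age scale, and this is bounded deterministically.
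\end{enumerate}

\subsection*{Organisation}
Section \ref{sec:models} contains the models, the theorems and a comparison with earlier proofs. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and the lower bounds. Section \ref{sec:end} combines them and deduces the hopcount.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $\wedge$ for minimum, $\vee$ for maximum, and $x^+=x\vee0$. The abbreviation whp means with probability tending to one as $t\to\infty$, and $O_\prob(1)$ stands for a tight sequence. Positive constants $c,C$ do not depend on $t$ and may change between lines. Paths are self-avoiding, and parallel edges give different paths.

\section{Models and main results}\label{sec:models}

\subsection{Models}
The graph $\PA_1$ consists of the vertex $1$ and no edges. For $s\ge2$, the graph $\PA_s$ is obtained from $\PA_{s-1}$ by adding the vertex $s$ and edges from $s$ to $[s-1]$. The indegree $D_s(x)$ counts the edges of $\PA_s$ between $x$ and younger vertices. Each edge receives an independent copy of $L$ as its weight when it is created.

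\begin{definition}[$\mathrm{FPA}(m,\delta)$]
Let $m\ge2$ and $\delta\in(-m,0)$. Vertex $s$ creates $m$ edges, one after another. Given all earlier edges, the $i$-th of them goes to $x\in[s-1]$ with probability $(D+m+\delta)/Z_{s,i}$, where $D$ is the current indegree of $x$ and
\[
Z_{s,i}:=(2m+\delta)(s-2)+m+\delta+i-1.
\]
We put $\gamma:=m/(2m+\delta)$.
\end{definition}

\begin{definition}[$\mathrm{VPA}(f)$ and $\mathrm{GVPA}(f)$ \cite{DM09}]
Let $f:\{0,1,\dots\}\to(0,\infty)$ be concave, with $f(0)\le1$, $f(1)-f(0)<1$ and $\gamma:=\lim_k f(k)/k>1/2$. Given $\PA_{s-1}$, vertex $s$ is joined to each $x\in[s-1]$ independently with probability $f(D_{s-1}(x))/s$. This model is called GVPA, and VPA if $f$ is affine.
\end{definition}

\noindent We write PA for any of the three models. In each of them $\gamma\in(1/2,1)$, and the power-law exponent is $\tau=1+1/\gamma\in(2,3)$. We abbreviate
\[
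\rho:=\frac{\gamma}{1-\gamma}=\frac1{\tau-2}>1,\qquad \lambda:=\log\rho .
\]

\begin{definition}[Distances in graphs]
The weighted distance $d_L(x,y)$ is the least total weight of a path from $x$ to $y$. The graph distance $d_G(x,y)$ is the least number of edges of such a path, and the hopcount $d_H(x,y)$ is the least number of edges of a lightest one. All three are infinite if there is no path. The distance to a set is the minimum over its elements. The ball $\mathcal B(x,N)$ is the union of all paths from $x$ with at most $N$ edges, rooted at $x$. A superscript $(t)$ refers to $\PA_t$.
\end{definition}

\noindent Throughout, $u$ and $v$ are uniform in $[t]$, independent of each other and of the weighted graphs. We call them typical vertices, and write $\mathcal C_t$ for the event that they are connected in $\PA_t$.

\begin{definition}[Explosion time]
In a locally finite weighted graph, let $\beta_N(x):=d_L(x,\{y:d_G(x,y)=N\})$, which is infinite if this set is empty. The explosion time of $x$ is the non-decreasing limit $\beta_\infty(x):=\lim_N\beta_N(x)$.
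\end{definition}

The limit in the explosive case is defined in terms of the local weak limit, so we recall its existence. This is the only result on PA that our proofs quote. It does not involve edge weights.

\begin{proposition}[Local weak convergence \cite{BBCS,GHHR,DM13}]\label{prop:lwl}
For each model there is a random locally finite rooted tree $(\LWL,o)$ such that, for every $N$ and every finite rooted graph $\mathcal H$,
\[
\frac1t\,\big|\{x\in[t]:\mathcal B^{(t)}(x,N)\simeq \mathcal H\}\big|\overset{\prob}{\longrightarrow}\prob\big(\mathcal B^{\LWL}(o,N)\simeq \mathcal H\big),
\]
where $\simeq$ denotes rooted isomorphism. Moreover, $\zeta:=\prob(\LWL\text{ is infinite})>0$.
\end{proposition}

\noindent For FPA the limit is the P\'olya point tree of \cite{BBCS}. Convergence for $\delta<0$ is shown in \cite{GHHR} (model (D) with initial degrees $2m$ and $m$); see also \cite[Chapter 5]{H}. Here $\zeta=1$, because $\PA_t$ is connected. For GVPA the limit is the idealized neighbourhood tree of \cite{DM13}, and $\zeta>0$ by \cite[Example 1.2 and Theorem 1.8]{DM13}. Appendix \ref{app} matches the formulation in \cite{DM13} with the one above.

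Give the LWL i.i.d.\ weights, and let $(\beta^{(1)}_N)_{N\le\infty}$ and $(\beta^{(2)}_N)_{N\le\infty}$ be independent copies of $(\beta_N(o))_{N\le\infty}$. Put $S_N:=\beta_N^{(1)}+\beta_N^{(2)}$, so that
\begin{equation}\label{eq:SN}
S_N\uparrow S_\infty\qquad\text{and}\qquad \prob(S_N<\infty)\downarrow\zeta^2\qquad\text{as }N\to\infty .
\end{equation}

\begin{lemma}[Two typical neighbourhoods]\label{lem:local}
For fixed $N$, whp $d_G^{(t)}(u,v)>2N$, and the law of $\beta_N^{(t)}(u)+\beta_N^{(t)}(v)$ converges in total variation to that of $S_N$.
\end{lemma}
\begin{proof}
The probability that $\mathcal B^{(t)}(u,N)\simeq \mathcal H$ and $\mathcal B^{(t)}(v,N)\simeq \mathcal H'$ is the expected product of two of the fractions in Proposition \ref{prop:lwl}. There are countably many pairs $(\mathcal H,\mathcal H')$, so the two unweighted balls converge in total variation to independent copies of $\mathcal B^{\LWL}(o,N)$. Also, the size of $\mathcal B^{(t)}(u,2N)$ is tight, so whp this ball misses $v$. Then the two balls of radius $N$ are disjoint and carry independent weights. Finally, $\beta_N(x)$ is a function of the weighted ball $\mathcal B(x,N)$.
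\end{proof}

\subsection{Main results}\label{sec:results}
The weights enter through the non-increasing function
\[
g(\xi):=F_L^{(-1)}\big(\exp(-\e^\xi)\big),\quad \xi\in\mathbb R,\qquad\text{with}\qquad a:=\lim_{\xi\to\infty}g(\xi)=\sup\{x:F_L(x)=0\}.
\]
Thus $I(L)=\sum_{k\ge1} g(k)$ and $Q_t=\sum_{k=1}^{K_t^\ast}g(\lambda k/2)$. Whether or not $L$ has atoms,
\begin{equation}\label{eq:quantile}
\prob\big(L<g(\xi)\big)\le\exp(-\e^\xi)\le\prob\big(L\le g(\xi)\big).
\end{equation}
Let $J_t:=\int_0^{\log\log t}g(\xi)\,\mathrm d\xi$. By monotonicity, for fixed $\sigma>0$, $\xi\in\mathbb R$ and integers $n=\sigma^{-1}\log\log t+O(1)$,
\begin{equation}\label{eq:riemann}
\sum_{k=1}^n g(\sigma k+\xi)=\frac{J_t}{\sigma}+O(1),\qquad\text{and in particular}\qquad Q_t=\frac{2J_t}{\lambda}+O(1).
\end{equation}
Hence $Q_t\to\infty$ exactly when $I(L)=\infty$.

\begin{theorem}[Weighted distance, conservative case]\label{thm:cons}
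Consider PA with $I(L)=\infty$. Conditionally on $\mathcal C_t$,
\[
\dL(u,v)/(2Q_t)\overset{\prob}{\longrightarrow}1 .
\]
If in addition the model is FPA or VPA, and
\begin{equation}\label{eq:tight}
\sum_{k\ge1}\frac{g(k)-a}{k}<\infty,
\end{equation}
then $\dL(u,v)-2Q_t$ is tight, conditionally on $\mathcal C_t$.
\end{theorem}

\begin{corollary}[Hopcount]\label{cor:hop}
Consider PA with $a>0$. Conditionally on $\mathcal C_t$, the ratio $d_H^{(t)}(u,v)/(2K_t^\ast)$ tends to $1$ in probability. For FPA and VPA with $I(L-a)<\infty$, the difference $d_H^{(t)}(u,v)-2K_t^\ast$ is tight under the same conditioning.
\end{corollary}

\begin{theorem}[Weighted distance, explosive case]\label{thm:expl}
Consider PA with $I(L)<\infty$. Then $\beta_\infty(o)<\infty$ almost surely on the event that the LWL is infinite, and
\[
\dL(u,v)\overset{d}{\longrightarrow}\beta_\infty^{(1)}+\beta_\infty^{(2)}\qquad\text{in }[0,\infty].
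\]
Conditionally on $\mathcal C_t$, the limit is the sum of two i.i.d.\ finite random variables, each distributed as $\beta_\infty(o)$ given that the LWL is infinite.
\end{theorem}

We have made explicit two provisos that are absent from the statements in \cite{JK}, and without which they fail. First, FPA needs $m\ge2$: for $m=1$ the graph is a tree with logarithmic typical distances \cite[Chapter 8]{H}. Second, VPA and GVPA have a positive fraction of isolated vertices, see \cite[Theorem 1.9]{DM13}, so one must condition on $\mathcal C_t$ to obtain a finite distance. For FPA this conditioning is void.

\subsection{Discussion and open problems}
Several ideas below come from earlier work. Joining two old vertices through a young one, and iterating over doubly exponential scales, is due to \cite{DHH}. Reserving the last few arrivals for this purpose, and giving up a fraction of order $k^{-2}$ of the exponent at step $k$, are taken from \cite{JK}. Sprinkling from large local neighbourhoods is familiar from proofs about the giant component, such as \cite{DM13}. The supermartingale in Lemma \ref{lem:mass} is a discrete form of the classical generating function of the Yule process. In the lower bound, the split into good and bad paths is that of \cite{DMM}, and summing the least weight per generation follows \cite{ADGO,AK,JK}. Lemma \ref{lem:path} is a known estimate \cite{DHH,DMM}. We prove it for the present models by the rising factorial method of Bollob\'as and Riordan \cite{BR}.

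Our contribution consists of observations (i)--(iv). By (i) we avoid the imported bound on the distance to a high-degree vertex, and also the search for such a vertex in an explosive tree. By (ii) and (iii) we avoid the concentration of the degree sequence, the Chernoff bounds, the comparison of the inner core with a dense Erd\H os--R\'enyi graph, and a separate construction for GVPA. By (iv) we avoid the three coupled recursions that \cite{JK} takes from \cite{DMM}. The lower bound on the graph distance becomes a by-product rather than an input.

The proof gives an explicit error term, valid for every $L$ and all three models. Conditionally on $\mathcal C_t$,
\begin{equation}\label{eq:R}
\dL(u,v)\le 2Q_t+\frac{16}{\lambda}R_t+O_\prob(1),\qquad\text{where}\quad R_t:=\sum_{k=1}^{K_t^\ast}\frac{g(\lambda k/2)-a}{k}.
\end{equation}
Condition \eqref{eq:tight} says that $R_t$ is bounded. Jorritsma and Komj\'athy expect tightness to hold without it. Our argument does not decide this.

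\section{Upper bound on the weighted distance}\label{sec:upper}
We prove the following two bounds. The first holds for every $L$.

\begin{proposition}[Upper bound, conservative case]\label{prop:upcons}
For every $\varepsilon>0$ there is $M$ such that
\[
\liminf_{t\to\infty}\prob\big(\dL(u,v)\le 2Q_t+16R_t/\lambda+M\big)\ge\zeta^2-\varepsilon .
\]
\end{proposition}

\begin{proposition}[Upper bound, explosive case]\label{prop:upexpl}
Let $I(L)<\infty$. For every $\varepsilon>0$ there is $N$ such that, for all $r\ge0$,
\[
\liminf_{t\to\infty}\prob\big(\dL(u,v)\le r+\varepsilon\big)\ge\prob(S_N\le r)-\varepsilon .
\]
\end{proposition}

Both come from a single path. For $k\ge1$ define
\begin{equation}\label{eq:hk}
h_k:=\rho^k\Big(1+\frac1k\Big),\qquad \xi_k:=\log\frac{\gamma\rho^k}{3k(k+1)},\qquad\text{so that}\qquad \gamma h_k-(1-\gamma)h_{k+1}=3\e^{\xi_k},
\end{equation}
and put
\[
U_{j,t}:=2\sum_{j\le k\le\lambda^{-1}\log\log t}g(\xi_k).
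\]

\begin{proposition}[From a large set to the oldest vertex]\label{prop:climb}
Let $\varepsilon\in(0,1/4)$ and $T:=\lfloor(1-\varepsilon)t\rfloor$. For every sufficiently large $j$ there is $N$ such that the following holds for all large $t$. If $A\subseteq[T]$ is a function of the weighted graph $\PA_T$, then
\[
\prob\big(|A|\ge N,\ \dL(1,A)>U_{j,t}\big)\le2\varepsilon .
\]
\end{proposition}

\subsubsection*{Outline of the proof of Proposition \ref{prop:climb}}
Define the \emph{mass} of a vertex $x\in[s]$ and of a set $A\subseteq[s]$ by
\[
w_s(x):=D_s(x)+b,\qquad w_s(A):=\sum_{x\in A}w_s(x),
\]
where $b:=m+\delta$ for FPA, and $b:=f(0)/\gamma$ otherwise. We show that
\begin{enumerate}[label=(\Roman*),leftmargin=2\parindent]
\item a new vertex joins two sets with a probability governed by the product of their masses;
\item the $\ell$ oldest vertices have mass of order at least $\ell^{1-\gamma}T^\gamma$ at time $T$, for all $\ell$ at once;
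\item the arrivals after time $T$ suffice to link $A$ to older and older vertices by light edges.
\end{enumerate}
Only Step (I) distinguishes between the models.

\begin{lemma}[One arrival]\label{lem:step}
Let $A,A'\subseteq[s-1]$ be disjoint, and let $\Delta,\Delta'$ be the numbers of edges from $s$ to $A$ and to $A'$. For $z\in[0,1]$ and a constant $c_0>0$ that depends only on the model,
\begin{align}
\E\big[z^{\Delta}\mid\PA_{s-1}\big]&\le\exp\big(-(1-z)\gamma\, w_{s-1}(A)/s\big),\label{eq:pgf}\\
\prob\big(\Delta\ge1,\ \Delta'\ge1\mid\PA_{s-1}\big)&\ge c_0\Big(1\wedge\frac{w_{s-1}(A)}s\Big)\Big(1\wedge\frac{w_{s-1}(A')}s\Big).\label{eq:cherry}
\end{align}
\end{lemma}
\begin{proof}
In FPA we have $Z_{s,i}\le ms/\gamma$. So each of the $m$ edges, given the earlier ones, hits $A$ with probability at least $\gamma w_{s-1}(A)/(ms)$. In GVPA, concavity gives $f(k)\ge\gamma(k+b)$. So the vertices $x\in A$ are hit independently, with probabilities at least $\gamma w_{s-1}(x)/s$. In both cases \eqref{eq:pgf} follows from $1-(1-z)p\le\e^{-(1-z)p}$.

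For \eqref{eq:cherry} in FPA, ask the first edge to hit $A$ and the second to hit $A'$. In GVPA, $\Delta$ and $\Delta'$ are conditionally independent, and we apply \eqref{eq:pgf} with $z=0$ to each.
\end{proof}

\begin{lemma}[Mass of the old vertices]\label{lem:mass}
For every $\varepsilon>0$ there is $\eta\in(0,1)$ such that for every $T$, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:mass}
w_T([\ell])\ge\eta\,\ell^{1-\gamma}T^\gamma\qquad\text{for all }\ell\in[T].
\end{equation}
\end{lemma}
\begin{proof}
Fix $\ell$ and $\Lambda\ge1$. For $s\ge\ell$ put $W_s:=w_s([\ell])$ and $\mu_s:=\Lambda\prod_{i=\ell+1}^s(1+\gamma/i)^{-1}$. Apply \eqref{eq:pgf} with $z=1/(1+\mu_s)$ and use $\e^{-x}\le(1+x)^{-1}$. For $s>\ell$ this gives
\[
\E\big[(1+\mu_s)^{-W_s}\mid\PA_{s-1}\big]\le\Big[(1+\mu_s)\Big(1+\frac{\gamma\mu_s}{s(1+\mu_s)}\Big)\Big]^{-W_{s-1}}=(1+\mu_{s-1})^{-W_{s-1}}.
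\]
Since $W_\ell\ge b\ell$, we obtain $\E[\e^{-\mu_TW_T}]\le\E[(1+\mu_T)^{-W_T}]\le(1+\Lambda)^{-b\ell}$. Hence
\[
\prob(\mu_TW_T\le\ell)\le\big(\e\,(1+\Lambda)^{-b}\big)^\ell .
\]
Choose $\Lambda$ so that the sum of these bounds over $\ell\ge1$ is at most $\varepsilon$. As $1+\gamma/i\ge(1+1/i)^\gamma$, we have $\mu_T\le2\Lambda(\ell/T)^\gamma$. So $\eta=1/(2\Lambda)$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:climb}]
Take $\eta$ from Lemma \ref{lem:mass}, and let $N:=\lceil\e^{\gamma h_j}/b\rceil$. Condition on a weighted graph $\PA_T$ for which \eqref{eq:mass} holds and $|A|\ge N$. It suffices to bound the conditional probability of $\{\dL(1,A)>U_{j,t}\}$ by $\varepsilon$.

\emph{The layers.} Let $n$ be the first $k\ge j$ with $h_k\ge\log T$. For large $t$ we have $n>j$ and $T\ge t/2$. For $j<k\le n$ put $\ell_k:=\lceil T\e^{-h_k}\rceil$ and
\[
\mathcal L_k:=\big\{x\in[\ell_k]:\ w_T(x)\ge\tfrac\eta2(T/\ell_k)^\gamma\big\}.
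\]
The vertices of $[\ell_k]\setminus\mathcal L_k$ carry at most half of the mass guaranteed by \eqref{eq:mass}. Therefore
\begin{equation}\label{eq:layer}
w_T(\mathcal L_k)\ge\tfrac\eta2\,\ell_k^{1-\gamma}T^\gamma\ge\tfrac\eta4\,t\,\e^{-(1-\gamma)h_k}.
\end{equation}
In particular $\mathcal L_n=\{1\}$, since $\ell_n=1$.

\emph{The path.} Put $A_j:=A$. We examine the arrivals $T+1,\dots,t$ in order, each at most once, in stages $k=j,\dots,n-1$. If $A_k$ contains a vertex $x\in\mathcal L_{k+1}$, stage $k$ ends at once. Otherwise it lasts until an arriving vertex has an edge to $A_k$ and an edge to some $x\in\mathcal L_{k+1}$, both of weight at most $g(\xi_k)$. In either case $A_{k+1}:=\{x\}$, for the smallest such $x$. Every stage $k$ satisfies $\rho^k\le h_k<\log t$. So if all stages end by time $t$, then $\dL(1,A)\le U_{j,t}$.

\emph{The waiting time.} In each stage
\begin{equation}\label{eq:current}
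w_T(A_k)\ge\tfrac\eta4\,\e^{\gamma h_k}.
\end{equation}
For $k=j$ this holds by the choice of $N$. For $j<k<n$ it holds because $A_k\subseteq\mathcal L_k$ and $\ell_k\le2T\e^{-h_k}$. Masses only grow with time, and the lower bounds in \eqref{eq:layer} and \eqref{eq:current} are at most $t$. By \eqref{eq:cherry}, \eqref{eq:quantile} and \eqref{eq:hk}, given the past, each arrival examined in stage $k$ ends that stage with probability at least
\[
p_k:=c_0\cdot\frac{\eta\,\e^{\gamma h_k}}{4t}\cdot\frac{\eta\,\e^{-(1-\gamma)h_{k+1}}}{4}\cdot\exp(-2\e^{\xi_k})=\frac{c_0\eta^2}{16\,t}\exp(\e^{\xi_k}).
\]
So stage $k$ uses at most $1/p_k$ arrivals in expectation. The construction can only fail by using all $t-T\ge\varepsilon t$ arrivals. By Markov's inequality this has probability at most
\[
\frac1{\varepsilon t}\sum_{k=j}^{n-1}\frac1{p_k}\le\frac{16}{c_0\eta^2\varepsilon}\sum_{k\ge j}\exp(-\e^{\xi_k}).
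\]
The series converges and $\eta$ does not depend on $j$, so this is at most $\varepsilon$ for large $j$.
\end{proof}

We now apply this to typical vertices. Let $\varepsilon,T,j,N$ be as in Proposition \ref{prop:climb}. For $x\in[T]$, let $A(x)$ be the vertex set of a path in $\PA_T$ that attains $\beta_N^{(T)}(x)$, chosen by a fixed rule, with $A(x)=\varnothing$ if $\beta_N^{(T)}(x)=\infty$. Such a path has more than $N$ vertices, all within weighted distance $\beta_N^{(T)}(x)$ of $x$. So for each $x\in[T]$,
\[
\prob\big(\dL(x,1)>\beta_N^{(T)}(x)+U_{j,t}\big)\le2\varepsilon .
\]
The event $\{u,v\in[T]\}$ has probability $(1-\varepsilon)^2+o(1)$, and given this event $u$ and $v$ are typical vertices of $\PA_T$. Join them through vertex $1$ and apply Lemma \ref{lem:local} at time $T$. For all $r\ge0$ this gives
\begin{equation}\label{eq:master}
\liminf_{t\to\infty}\prob\big(\dL(u,v)\le r+2U_{j,t}\big)\ge\prob(S_N\le r)-6\varepsilon .
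\end{equation}
It remains to estimate $U_{j,t}$. We take $j\ge3$ so large that, for all $k\ge j-1$,
\begin{equation}\label{eq:xi}
\frac{\lambda k}2\le\xi_k\le\lambda k,\qquad \xi_k-\xi_{k-1}=\lambda-\log\frac{k+1}{k-1}\ge\lambda-\frac4k>0 .
\end{equation}

\subsection{Conservative case}
\begin{proof}[Proof of Proposition \ref{prop:upcons}]
The function $g-a$ is non-negative and non-increasing. So \eqref{eq:xi} gives, for $k\ge j$,
\[
\lambda g(\xi_k)\le\lambda a+\int_{\xi_{k-1}}^{\xi_k}\big(g(\xi)-a\big)\,\mathrm d\xi+\frac4k\big(g(\lambda k/2)-a\big).
\]
Sum over $j\le k\le\lambda^{-1}\log\log t$. The three terms contribute at most $a\log\log t$, $J_t-a\log\log t$ and $4R_t$, respectively. By \eqref{eq:riemann},
\[
2U_{j,t}\le\frac4\lambda(J_t+4R_t)=2Q_t+\frac{16}\lambda R_t+O(1).
\]
By \eqref{eq:SN} there is $r$ with $\prob(S_N\le r)\ge\zeta^2-\varepsilon$. Now \eqref{eq:master} gives the claim with $7\varepsilon$ in place of $\varepsilon$.
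\end{proof}

\subsection{Explosive case}
\begin{proof}[Proof of Proposition \ref{prop:upexpl}]
By \eqref{eq:xi}, $2U_{j,t}\le4\sum_{k\ge j}g(\lambda k/2)$. This series converges because $I(L)<\infty$. So $2U_{j,t}\le\varepsilon$ for all $t$ once $j$ is large, and \eqref{eq:master} gives the claim with $6\varepsilon$ in place of $\varepsilon$.
\end{proof}

\section{Lower bound on the weighted distance}\label{sec:lower}
In this section we fix $\bg\in(\gamma,1)$. For FPA and VPA we also allow $\bg=\gamma$. We put $\br:=\bg/(1-\bg)$ and $\bl:=\log\br$, and constants may depend on $\bg$. Both propositions hold for every $L$.

\begin{proposition}[Lower bound, conservative case]\label{prop:lowcons}
For every $\varepsilon>0$ there is $M$ such that
\[
\liminf_{t\to\infty}\prob\big(\dL(u,v)\ge2(\lambda/\bl)Q_t-M\big)\ge1-\varepsilon .
\]
\end{proposition}

\begin{proposition}[Lower bound, explosive case]\label{prop:lowexpl}
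For all $r\ge0$,
\[
\limsup_{t\to\infty}\prob\big(\dL(u,v)\le r\big)\le\prob(S_\infty\le r),\qquad\text{and}\qquad\limsup_{t\to\infty}\prob(\mathcal C_t)\le\zeta^2 .
\]
\end{proposition}

\subsection*{Outline of the proofs}
Proposition \ref{prop:lowexpl} is a direct consequence of Lemma \ref{lem:local}. For Proposition \ref{prop:lowcons}, call $h(x):=\log(t/x)\ge0$ the \emph{height} of $x\in[t]$. There are three steps.
\begin{enumerate}[label=(\Roman*),leftmargin=2\parindent]
\item We bound the probability of a given path by a product over its edges.
\item We deduce that $k$ steps from $u$ only reach heights $O(\br^{k/2})$.
\item Paths with such heights are few. So none of them reaches $v$ early or has a very light edge.
\end{enumerate}

\begin{lemma}[Probability of a path]\label{lem:path}
There is $\kappa>0$ such that, for distinct $\pi_0,\dots,\pi_k\in[t]$, the expected number of paths in $\PA_t$ with this vertex sequence is at most
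\[
\prod_{i=1}^kp(\pi_{i-1},\pi_i),\qquad\text{where}\quad p(x,y):=\kappa\,(x\wedge y)^{-\bg}(x\vee y)^{\bg-1}.
\]
\end{lemma}
\begin{proof}
Generate the graph by a fixed sequence of trials, each creating at most one edge. Vertex $s$ performs $m$ trials in FPA, and one trial for each $x<s$ in GVPA. Let $\omega(x)$ be the current indegree of $x$ (zero before its arrival) plus $\bar b$. Here $\bar b:=m+\delta$ in FPA, and otherwise $\bar b$ is chosen so that $f(n)\le\bg(n+\bar b)$ for all $n$. Given the past, trial $i$ hits $x$ with probability at most $\nu_i(x)\omega(x)$, for deterministic numbers $\nu_i(x)\ge0$. For the trials of vertex $s$, these vanish if $x\ge s$, and
\begin{equation}\label{eq:nu}
\sum_{i\text{ trial of }s}\nu_i(x)\le\frac{\bg}s+\frac C{s^2}\qquad\text{if }x<s.
\end{equation}

Assign to each edge of the path a trial of its younger endpoint that is to create it, using distinct trials for distinct edges. At any moment, let $r(x)\le2$ be the number of path edges with older endpoint $x$ whose trial is still to come. Write $\omega^{(r)}:=\omega(\omega+1)\cdots(\omega+r-1)$ and follow the process
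\[
X:=\mathbf 1\{\text{all assigned trials so far created their edge}\}\prod_x\omega(x)^{(r(x))}.
\]
Initially $X\le(\bar b+1)^k$. At the end, $X$ is the indicator that all assigned trials succeeded.

An unassigned trial $i$ that hits $x$ multiplies $X$ by $1+r(x)/\omega(x)$. So this trial multiplies $\E[X]$ by at most $\exp(\sum_xr(x)\nu_i(x))$. A trial $i$ assigned to an edge with older endpoint $x$ divides $X$ by $\omega(x)$ if it hits $x$, and sets $X$ to zero otherwise. So it multiplies $\E[X]$ by at most $\nu_i(x)$.

By \eqref{eq:nu}, an edge with endpoints $x<y$ contributes at most $\sum_{s=x+1}^y(\bg/s+C/s^2)\le\bg\log(y/x)+C$ to the exponents. Its factor $\nu_i(x)$, summed over the choices of its trial, is at most $C/y$. Altogether each edge contributes at most $C(y/x)^{\bg}/y$, as claimed.
\end{proof}

For $B\ge1$ define a barrier by $H_k:=0$ for $k<0$ and
\begin{equation}\label{eq:H}
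H_k:=B(k+1)^2+(\br-1)(H_{k-2}+H_{k-4}+\cdots),\qquad k\ge0 .
\end{equation}
By induction $(H_k)$ is non-decreasing. Subtraction gives $H_k=\br H_{k-2}+4Bk$ for $k\ge1$, so that $H_k\le CB\br^{k/2}$ with $C$ independent of $B$. A path $(\pi_0,\dots,\pi_k)$ is \emph{good} if $h(\pi_i)\le H_i$ for all $i$, and \emph{bad} otherwise.

\begin{lemma}[No bad paths]\label{lem:barrier}
The probability that some path from $u$ in $\PA_t$ is bad tends to zero as $B\to\infty$, uniformly in $t$.
\end{lemma}
\begin{proof}
Checking the cases $y<x$ and $y>x$ shows that
\[
p(x,y)=\frac\kappa y\Big(\frac yx\Big)^{1-\bg}\exp\Big((2\bg-1)\big(h(x)-h(y)\big)^+\Big).
\]
Along a path the middle factors telescope. Let $V(\pi):=\sum_{i=1}^k(h(\pi_{i-1})-h(\pi_i))^+$ be the total descent. Since $\pi_0\le t$,
\begin{equation}\label{eq:telescope}
\frac1t\prod_{i=1}^kp(\pi_{i-1},\pi_i)\le\e^{(2\bg-1)V(\pi)}\cdot t^{\bg-1}\pi_k^{-\bg}\cdot\prod_{i=0}^{k-1}\frac{\kappa}{\pi_i}.
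\end{equation}
The factor $1/t$ is the probability that $u=\pi_0$.

Stop a bad path at its first index $k\ge0$ with $h(\pi_k)>H_k$. If $k\ge1$, its last step goes up and adds nothing to $V(\pi)$. Heights are non-negative, so for $1\le i<k$ the steps $i$ and $i+1$ together descend by at most
\[
\big(h(\pi_{i-1})-h(\pi_i)\big)^++h(\pi_i)=h(\pi_{i-1})\vee h(\pi_i)\le H_i .
\]
Use this for $i=k-2,k-4,\dots$. If the first step is left over, it descends by at most $H_0$. Hence $V(\pi)\le H_{k-2}+H_{k-4}+\cdots$. As $2\bg-1=(1-\bg)(\br-1)$, the definition \eqref{eq:H} gives
\[
(2\bg-1)V(\pi)\le(1-\bg)\big(H_k-B(k+1)^2\big).
\]
Now sum \eqref{eq:telescope} over these stopped paths, using
\[
\sum_{x<t\e^{-H_k}}t^{\bg-1}x^{-\bg}\le\frac{\e^{-(1-\bg)H_k}}{1-\bg},\qquad\sum_{t\e^{-H_i}\le x\le t}\frac1x\le1+H_i .
\]
The terms $(1-\bg)H_k$ cancel. By Lemma \ref{lem:path} and $H_i\le CB\br^{i/2}$, a bad path exists with probability at most
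\[
\frac1{1-\bg}\sum_{k\ge0}\e^{-(1-\bg)B(k+1)^2}\prod_{i=0}^{k-1}\kappa(1+H_i)\le\frac1{1-\bg}\sum_{k\ge0}\big(CB\,\e^{-(1-\bg)B}\big)^{(k+1)^2},
\]
where $C$ does not depend on $B$. This tends to zero as $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lowcons}]
Fix $B$ so that the probability in Lemma \ref{lem:barrier} is at most $\varepsilon/4$. There is $C_1\ge1$ such that, for all $x\in[t]$,
\begin{equation}\label{eq:row}
\sum_{y\in[t]}p(x,y)\le C_1(t/x)^{\bg}\le C_1\e^{h(x)}.
\end{equation}
Since $H_k=O(\br^{k/2})$, we can choose $\Gamma$ so large that $n_k:=\exp(\Gamma\br^{k/2})$ satisfies
\[
\prod_{i=0}^kC_1\e^{H_i}\le n_k\quad\text{for all }k\ge0,\qquad\text{and}\qquad\sum_{k\ge1}\frac1{n_k}\le\frac\varepsilon4 .
\]

\emph{Good paths have no very light edges.} Sum the bound of Lemma \ref{lem:path} over $\pi_k,\pi_{k-1},\dots,\pi_1$ in turn, using \eqref{eq:row}. The expected number of good paths from $u$ with $k$ edges is then at most $n_k$. Put $g_k:=g(\bl k/2+\log(2\Gamma))$. By \eqref{eq:quantile}, an edge has weight less than $g_k$ with probability at most $n_k^{-2}$, independently of the graph. So with probability at least $1-\varepsilon/4$, for every $k\ge1$, the $k$-th edge of every good path from $u$ has weight at least $g_k$. The same holds for $v$.

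\emph{Good paths from $u$ to $v$ are long.} Let $K$ be the largest integer with $n_K\le t^{1/3}$, so that $K=2\bl^{-1}\log\log t+O(1)$. A path with $k\le2K$ edges that is good in both directions satisfies $h(\pi_i)\le H_{i\wedge(k-i)}$ for all $i$. By the same summation, the expected number of such paths from $u$ is at most $n_K^2$ for each $k$. Since $v$ is uniform and independent, one of these paths ends at $v$ with probability at most $(2K+1)n_K^2/t=o(1)$.

Outside an event of probability at most $\varepsilon+o(1)$, all paths from $u$ and from $v$ are good and both conclusions hold. Then every path from $u$ to $v$ has more than $2K$ edges, and its $k$-th edge from either end has weight at least $g_k$. By \eqref{eq:riemann},
\[
\dL(u,v)\ge2\sum_{k=1}^Kg_k=\frac{4J_t}{\bl}+O(1)=\frac{2\lambda}{\bl}\,Q_t+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lowexpl}]
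If $d_G^{(t)}(u,v)>2N$, every path from $u$ to $v$ has disjoint initial and final segments that reach graph distance $N$ from $u$ and from $v$. Thus $\dL(u,v)\ge\beta_N^{(t)}(u)+\beta_N^{(t)}(v)$. By Lemma \ref{lem:local}, the two upper limits are at most $\prob(S_N\le r)$ and $\prob(S_N<\infty)$. Let $N\to\infty$ and use \eqref{eq:SN}.
\end{proof}

\section{Main theorems and hopcount}\label{sec:end}
The event in Proposition \ref{prop:upcons} is contained in $\mathcal C_t$. Together with Proposition \ref{prop:lowexpl} this gives
\begin{equation}\label{eq:conn}
\prob(\mathcal C_t)\longrightarrow\zeta^2>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
By \eqref{eq:conn}, the events in Propositions \ref{prop:upcons} and \ref{prop:lowcons} each have probability at least $1-\varepsilon/\zeta^2-o(1)$ given $\mathcal C_t$. So for every $L$, conditionally on $\mathcal C_t$,
\[
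\frac{2\lambda}{\bl}\,Q_t-O_\prob(1)\le\dL(u,v)\le2Q_t+\frac{16}\lambda R_t+O_\prob(1).
\]
For each fixed $k$ we have $R_t\le kg(0)+Q_t/k$. If $I(L)=\infty$, then $Q_t\to\infty$, and hence $R_t=o(Q_t)$. Letting $\bg\downarrow\gamma$ proves the first claim.

For FPA and VPA take $\bg=\gamma$. By monotonicity of $g$, condition \eqref{eq:tight} and boundedness of $R_t$ are both equivalent to $\int_1^\infty(g(\xi)-a)\,\xi^{-1}\mathrm d\xi<\infty$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expl}]
Given $\varepsilon>0$, take $N$ from Proposition \ref{prop:upexpl}. With Proposition \ref{prop:lowexpl} we obtain, for all $r\ge0$,
\begin{align*}
\prob(S_N\le r)-\varepsilon&\le\liminf_{t\to\infty}\prob\big(\dL(u,v)\le r+\varepsilon\big)\\
&\le\limsup_{t\to\infty}\prob\big(\dL(u,v)\le r+\varepsilon\big)\le\prob(S_\infty\le r+\varepsilon).
\end{align*}
Since $S_N\le S_\infty$ and $\varepsilon$ is arbitrary, $\dL(u,v)$ converges in distribution to $S_\infty$ in $[0,\infty]$.

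Letting $r\to\infty$ in the outer terms gives $\prob(S_\infty<\infty)\ge\prob(S_N<\infty)-\varepsilon\ge\zeta^2-\varepsilon$. Hence $\prob(\beta_\infty(o)<\infty)\ge\zeta$. A finite tree has infinite explosion time, so the events $\{\beta_\infty(o)<\infty\}$ and $\{\LWL\text{ is infinite}\}$ agree almost surely. The conditional statement follows on dividing the distribution functions by $\prob(\mathcal C_t)$ and using \eqref{eq:conn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hop}]
All weights are at least $a$, so $d_G^{(t)}\le d_H^{(t)}\le\dL/a$. Moreover,
\[
Q_t=aK_t^\ast+\sum_{k=1}^{K_t^\ast}\big(g(\lambda k/2)-a\big).
\]
The last sum is $o(K_t^\ast)$. If $I(L-a)<\infty$, then it is bounded and \eqref{eq:tight} holds. Apply Theorem \ref{thm:cons} to $L$ for the upper bound, and to the constant weight $1$ for the lower bound.
\end{proof}

\appendix
\section{The local weak limit of GVPA}\label{app}
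In \cite{JK}, Proposition \ref{prop:lwl} for GVPA is quoted from \cite{DM13}. That paper divides the connection probabilities by $s-1$ rather than $s$, and describes the tree as a limit in distribution. For completeness we check that neither point matters.

Let $Y$ be the number of $x\in[t]$ with $\mathcal B^{(t)}(x,N)\simeq\mathcal H$. Adding or removing one edge changes $Y$ by at most a constant depending on $\mathcal H$ and $N$. Indeed, suppose that $x$ is counted in exactly one of the two graphs. In that graph $x$ is joined to an endpoint of the edge by a path with fewer than $N$ edges, and all degrees on this path are bounded by the largest degree in $\mathcal H$.

Couple the two normalizations by common uniform variables, so that the graph of \cite{DM13} contains ours. Let $m_s$ be the expected number of its additional edges at time $s$, and put $\gamma_+:=f(1)-f(0)<1$. By Lemma \ref{lem:path} the expected outdegrees in our graph are bounded, so concavity gives $m_s\le m_{s-1}+(\gamma_+m_{s-1}+C)/(s-1)$. Thus $m_t=O(t^{\gamma_+})=o(t)$, and $\E[Y]/t$ has the same limit in both versions.

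Finally, the sets of incoming edges of different vertices are independent. By Lemma \ref{lem:path} with $k\le2$ and \eqref{eq:row}, $\E[D_t(x)^2]\le C(t/x)^{2\bg}$. The Efron--Stein inequality \cite{S} bounds the variance of a function of independent variables by the sum of its expected squared changes when one variable is resampled. So $\operatorname{Var}(Y)\le C\sum_{x\in[t]}\E[D_t(x)^2]=O(t^{2\bg})=o(t^2)$, and $Y/t$ converges in probability.

\end{document}
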